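\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\rs}{\rho_{\min}^{\mathrm{s}}}
\newcommand{\rw}{\rho_{\min}^{\mathrm{w}}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{A Short Proof of the Leakage Tradeoffs in\\ Private Information Retrieval Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit private information retrieval (PIR) in which the user may learn a limited amount about the messages it did not request. Guo, Zhou, and Tian determined the minimum download cost and the minimum common randomness in this setting, for both total and individual leakage. We give a shorter, self-contained proof of both tradeoffs. All the lower bounds are read off from one sequence of numbers, which records the entropy left in an average single answer as the messages are revealed one by one. Individual security without a key is obtained by changing the dummy symbol of a known code, in the same way for every alphabet and every number of databases. As a by-product, the known lower bound on the message size is shown to hold without any structural assumption on the code.
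\end{abstract}

\section{Introduction}
In \emph{private information retrieval} (PIR) \cite{CKGS}, $N$ databases hold the same $K$ messages, and a user must obtain one message while no single database learns which. Sun and Jafar \cite{SJ} proved that the optimal download is $1+1/N+\cdots+1/N^{K-1}$ symbols per message symbol. In \emph{symmetric} PIR (SPIR) \cite{GIKM}, the user must also learn nothing about the other messages. The optimal download then rises to $N/(N-1)$, and the databases must share $1/(N-1)$ symbols of secret key per message symbol \cite{SJS}.

Guo, Zhou, and Tian \cite{GZT} determined what happens between these two problems. They bound either the \emph{total leakage}, which concerns the non-desired messages jointly, or the \emph{individual leakage}, which concerns each of them separately. Their converse consists of three calculations: one for the download under each constraint, and one for the key. Each works with joint entropies of all $N$ answers. Since these depend on the request, each calculation leaves a difference of two terms, which is removed by exchanging two requests and adding. The flat parts of the curves are taken from \cite{SJ}. Their keyless code for individual security is treated in three cases, according to $N$ and the alphabet size.

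This paper proves both tradeoffs with less work, by two changes.
\begin{enumerate}
\item We follow a \emph{single} answer, whose distribution does not depend on the request. Let $x_j$ be the normalized amount by which its entropy, given $j$ messages and averaged over the databases, falls short of the SPIR value. Then $x_j\ge Nx_{j-1}$, and the leakage about $j-1$ messages is at least $x_j-x_1$. Every bound, including the flat parts, follows in one line. No exchange of requests is needed, and no capacity theorem is invoked.
\item For individual security we add no mask to the answers. We replace the zero dummy symbol of the Tian--Sun--Chen (TSC) code \cite{TSC} by a uniform function of the message. Nothing can then cancel, and the case analysis disappears.
\end{enumerate}

Several ingredients are borrowed. The inequality behind $x_j\ge Nx_{j-1}$ is the induction step of \cite{SJ}, and entropies averaged over databases appear in \cite{SJT}. Bounding the leakage and the key through one answer comes from the zero-leakage converse in \cite{SJS}. Sending a random mode bit with the query, and letting the non-desired messages hide one another, are ideas of \cite{GZT}. In related later work, Samy \emph{et al.} \cite{SATL} studied total leakage when user privacy is also relaxed; their bounds reduce to Theorem~\ref{thm:total} when it is perfect. Wang and Ulukus \cite{WU} extended the iteration of \cite{SJ}, on all $N$ answers jointly, to SPIR in which the user holds part of the key.

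Section~\ref{sec:prelim} sets up the model and recalls the TSC code. The theorems are stated in Section~\ref{sec:main}, and the two tradeoffs are proved in Sections~\ref{sec:total} and~\ref{sec:ind}. Section~\ref{sec:concl} concludes. The appendices contain two by-products, on which the tradeoffs do not depend.

\section{Preliminaries}\label{sec:prelim}
\subsection{Problem Statement}
We use the model of \cite{GZT}. Fix $N,K\ge2$ and a finite alphabet $\cX$ with $|\cX|\ge2$, and take logarithms to base $|\cX|$. Write $[a:b]=\{a,\dots,b\}$ and $\bar k=[1:K]\setminus\{k\}$. The messages $W_1,\dots,W_K$ are uniform on $\cX^L$. The user has private randomness $\bF$, and the databases share a key $S$. These $K+2$ random variables are independent and discrete, with finite entropies.

To request $W_k$, the user sends database $n$ a query $Q_n^{[k]}$, which is a function of $\bF$. It receives
\[
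A_n^{[k]}=\varphi_n(Q_n^{[k]},W_{1:K},S)\in\cY^{\ell_n},
\]
where $\cY$ is a finite alphabet and the length $\ell_n$ depends only on the query. A code must satisfy two requirements.
\begin{itemize}
\item \emph{Recovery:} $W_k$ is a function of $(A_{1:N}^{[k]},\bF)$.
\item \emph{Privacy:} for each $n$, the distribution of $Q_n^{[k]}$ does not depend on $k$.
\end{itemize}
Its download cost is $D=\lambda\sum_{n}\mathbb{E}(\ell_n)$, where $\lambda=\log|\cY|$. For $s,w\ge0$, the total and individual leakage constraints are, respectively,
\begin{align}
I(W_{\bar k};A_{1:N}^{[k]},\bF)&\le sL\quad\text{for all }k,\label{eq:s}\\
I(W_{k'};A_{1:N}^{[k]},\bF)&\le wL\quad\text{for all }k'\ne k.\label{eq:w}
\end{align}
The queries are omitted here because $\bF$ determines them.

Given a key budget $\rho\ge0$ and one of these constraints, let $d_{\min}$ be the infimum of $D/L$ over all codes that meet the constraint and have $H(S)\le\rho L$. If there is no such code, $d_{\min}=\infty$. Thus $d_{\min}$ is the quantity $D_{\min}/L$ of \cite{GZT}.

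\subsection{The TSC Code with a Mode Bit}\label{sec:code}
Both constructions use the following form of the code in \cite{TSC}. Identify $\cX$ with a cyclic group, and put $\cY=\cX$, $G=\cX^m$, and $L=(N-1)m$. Split $W_j$ into blocks $W_{j,1},\dots,W_{j,N-1}\in G$, and append a \emph{dummy block} $W_{j,0}$, which for now is $0$. The key $S$ takes values in $G$.

Let $\bF=(U,C)$, where $U$ is uniform on $\bZ_N^K$ and $C$ is an independent bit with $\Pr(C=1)=p$. With $e_k$ the $k$-th unit vector, the queries are
\[
Q_n^{[k]}=(U+ne_k,\;C),\qquad n\in[1:N].
\]
Each has the distribution of $(U,C)$, so privacy holds. The answer to a query $(v,c)$ is $\sum_{j=1}^K W_{j,v_j}+cS$. Hence the user receives, in an order it knows,
\begin{equation}\label{eq:answers}
W_{k,i}+Z\quad(i\in\bZ_N),\qquad\text{where}\quad Z=\sum_{j\ne k}W_{j,U_j}+CS.
\end{equation}
The entry $i=0$ is $Z$. So, given $\bF$, the answers and the pair $(W_k,Z)$ determine each other, and recovery holds. Since $W_k$ is independent of $(W_{\bar k},Z,\bF)$, and $\bF$ is independent of the messages,
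\begin{equation}\label{eq:leakZ}
I(W_J;A_{1:N}^{[k]},\bF)=I(W_J;Z\mid\bF)\quad\text{for every }J\subseteq\bar k.
\end{equation}

\section{Main Results}\label{sec:main}
\subsection{Total Leakage}
Define
\[
d^0\triangleq1+\frac1N+\cdots+\frac1{N^{K-1}}=\frac{N-N^{1-K}}{N-1},\qquad
s_t\triangleq\frac{1-N^{1-K}}{N-1},\qquad
\rs\triangleq\frac1{N-1}-\frac{s}{1-N^{1-K}}.
\]

\begin{theorem}[{\cite[Theorem 1]{GZT}}]\label{thm:total}
Under the constraint \eqref{eq:s}, $d_{\min}=\infty$ if $\rho<\rs$. If $\rho\ge\rs$, then
\[
d_{\min}=\begin{cases}
\dfrac{N}{N-1}-\dfrac{s}{N^{K-1}-1},& 0\le s\le s_t,\\[2mm]
d^0,& s>s_t,
\end{cases}
\]
and some code attains this value, except possibly when $\rho=\rs$ and $s$ is irrational.
\end{theorem}
\begin{proof}
See Section~\ref{sec:total}.
\end{proof}

\begin{remark}
In \cite{GZT} the key cost is defined as $H(S)/L$, but the code given there is charged only for its \emph{expected use} of a uniform key symbol. We prove the theorem for $H(S)$ itself. The exception in the last sentence is then unavoidable: at $\rho=\rs$ the infimum is attained for only countably many $s$ (Appendix~\ref{app:attain}). Our proof also covers expected use, for which there is no exception (Remark~\ref{rem:expected}).
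\end{remark}

\subsection{Individual Leakage}
Let $\rw\triangleq(1-Nw)/(N-1)$ for $K=2$, and $\rw\triangleq0$ for $K\ge3$.

\begin{theorem}[{\cite[Theorem 2]{GZT}}]\label{thm:ind}
Under the constraint \eqref{eq:w}, $d_{\min}=\infty$ if $\rho<\rw$. If $\rho\ge\rw$, then
\[
d_{\min}=\begin{cases}
\dfrac{N-w}{N-1},& 0\le w\le N^{1-K},\\[2mm]
d^0,& w>N^{1-K}.
\end{cases}
\]
For $K\ge3$, this value is attained by a code with no key.
\end{theorem}
\begin{proof}
See Section~\ref{sec:ind}.
\end{proof}

\subsection{Message Size}
The following lower bound was proved in \cite{TSC} for classical PIR, and in \cite[Theorem 3]{GZT} under leakage constraints. Both assume that the code is \emph{uniformly decomposable}, a condition that generalizes linearity; see \cite{DPKK} for recent work on decomposable codes with colluding databases. The assumption is not needed.

\begin{theorem}\label{thm:size}
Every code that attains a finite $d_{\min}$ in Theorem~\ref{thm:total} or Theorem~\ref{thm:ind} has $L\ge(N-1)\log|\cY|$.
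\end{theorem}
\begin{proof}
See Appendix~\ref{app:size}.
\end{proof}

\section{Proof of Theorem~\ref{thm:total}}\label{sec:total}
\subsection{Achievability}
A code for $s=s_t$ and $\rho=0$ also serves every larger $s$, so let $s\le s_t$. Put $\theta=1-s/s_t\in[0,1]$. The hypothesis $\rho\ge\rs$ reads $\theta\le(N-1)\rho$.

Use the code of Section~\ref{sec:code} with a key $S\in\cX^r\times\{0\}^{m-r}$. Each database sees $v=0$ with probability $N^{-K}$. Its answer is then $CS$, which it sends in $Cr$ symbols instead of $m$. Thus
\begin{equation}\label{eq:achD}
D=Nm-N^{1-K}(m-pr).
\end{equation}
Fix $\bF$. If $U_j=0$ for all $j\ne k$, then $Z=CS$ leaks nothing. Otherwise $Z$ is uniform on $G$, and its entropy given $W_{\bar k}$ is $C\,H(S)$. By \eqref{eq:leakZ}, the total leakage is
\begin{equation}\label{eq:achS}
(1-N^{1-K})\big(m-pH(S)\big).
\end{equation}
Now \eqref{eq:achS} equals $sL$ when $pH(S)=\theta m$, and \eqref{eq:achD} equals $L$ times the claimed $d_{\min}$ when $pr=\theta m$.

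Unless $\rho=\rs$ and $s$ is irrational, there are integers $0\le r\le m$ with $\theta\le r/m\le(N-1)\rho$. Take $S$ uniform on $\cX^r\times\{0\}^{m-r}$, and choose $p$ with $pr=\theta m$. Both equalities hold, and $H(S)=r\le\rho L$.

In the remaining case take $p=1$ and $r=\lceil\theta m\rceil$. By continuity of entropy, $S$ can be chosen with $H(S)=\theta m=\rho L$. The leakage is $sL$, and $D$ exceeds its target by less than $1$. Let $m\to\infty$.

\subsection{Converse}\label{sec:conv}
Consider any code. Since $\bF$ is independent of $(W_{1:K},S)$, for $j\in[0:K]$ we have
\[
H(A_n^{[k]}\mid\bF,W_{1:j})=\sum_q\Pr(Q_n^{[k]}=q)\,H\big(\varphi_n(q,W_{1:K},S)\mid W_{1:j}\big),
\]
where $W_{1:0}$ is empty. By privacy, this does not depend on $k$. We may therefore compute
\[
h_j\triangleq\frac1N\sum_{n=1}^N H(A_n^{[k]}\mid\bF,W_{1:j})
\]
with whichever request $k$ we like. An answer has entropy at most $\lambda\ell_n$, and given $\bF$ and all the messages it is a function of $S$. Hence
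\begin{equation}\label{eq:ends}
Nh_0\le D,\qquad 0\le h_K\le H(S).
\end{equation}

\begin{lemma}\label{lem:main}
Every code satisfies
\begin{align}
Nh_{j-1}&\ge L+h_j, && j\in[1:K],\label{eq:rec}\\
I(W_{2:j};A_{1:N}^{[1]},\bF)&\ge h_1-h_j, && j\in[2:K].\label{eq:leak}
\end{align}
\end{lemma}
\begin{proof}
For \eqref{eq:rec}, request $W_j$:
\[
Nh_{j-1}\ge H(A_{1:N}^{[j]}\mid\bF,W_{1:j-1})=L+H(A_{1:N}^{[j]}\mid\bF,W_{1:j})\ge L+h_j.
\]
The equality holds because $W_j$ is recoverable and independent of $(\bF,W_{1:j-1})$. The inequalities say that a joint entropy lies between the sum and the average of the marginal entropies.

For \eqref{eq:leak}, request $W_1$. The user recovers it, so for each $n$,
\[
I(W_{2:j};A_{1:N}^{[1]},\bF)\ge I(W_{2:j};A_n^{[1]}\mid\bF,W_1)=H(A_n^{[1]}\mid\bF,W_1)-H(A_n^{[1]}\mid\bF,W_{1:j}).
\]
Average over $n$.
\end{proof}

The fixed point of the recursion \eqref{eq:rec} is $L/(N-1)$, so we set
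\[
x_j\triangleq\frac1{N-1}-\frac{h_j}{L}.
\]
Then \eqref{eq:rec} becomes $x_j\ge Nx_{j-1}$, whence $x_K\ge N^{K-1}x_1$. By \eqref{eq:ends},
\begin{equation}\label{eq:D}
\frac DL\ge\frac N{N-1}-Nx_0\ge\frac N{N-1}-x_1,
\end{equation}
and $\frac1{N-1}-\rho\le x_K\le\frac1{N-1}$. By \eqref{eq:leak}, the constraint \eqref{eq:s} gives $s\ge x_K-x_1$. Therefore
\begin{align}
s&\ge x_K-x_1\ge(N^{K-1}-1)\,x_1,\label{eq:b1}\\
x_1&\le N^{1-K}x_K\le\frac{N^{1-K}}{N-1},\label{eq:b2}\\
s&\ge x_K-x_1\ge(1-N^{1-K})\,x_K\ge(1-N^{1-K})\Big(\frac1{N-1}-\rho\Big).\label{eq:b3}
\end{align}
Substituted in \eqref{eq:D}, the bound \eqref{eq:b1} gives the first branch of the theorem, and \eqref{eq:b2} gives $D/L\ge d^0$. The bound \eqref{eq:b3} is $\rho\ge\rs$. This proves Theorem~\ref{thm:total}.

\begin{remark}\label{rem:expected}
Suppose that each query is instead charged the entropy of the part of $S$ used to answer it, and that this charge is averaged over queries and databases. The average charge is still at least $h_K$, so the converse is unchanged. The choice $m=r=1$, $p=\theta$, with $S$ uniform, then attains $d_{\min}$ for every $s\le s_t$ with $L=N-1$. This choice is essentially the code of \cite{GZT}.
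\end{remark}

\section{Proof of Theorem~\ref{thm:ind}}\label{sec:ind}
For $K=2$, the constraints \eqref{eq:s} and \eqref{eq:w} coincide and $s_t=1/N$, so the statement is Theorem~\ref{thm:total} with $s=w$. Let $K\ge3$.

\subsection{Achievability}
It suffices to treat $w\le N^{1-K}$. Use the code of Section~\ref{sec:code} with $m=2$, $S=0$, and $1-p=N^{K-1}w$, and make one change. When $C=1$, the dummy blocks are
\[
W_{j,0}=\sigma(W_{j,1}),\qquad\text{where}\quad\sigma(a,b)=(b,a+b).
\]
For every $\cX$, both $\sigma$ and $\sigma-\mathrm{id}:(a,b)\mapsto(b-a,a)$ are permutations of $G=\cX^2$. (Such maps are classical, and are called orthomorphisms \cite{JDM}.)

When $C=1$, the entries $i=0$ and $i=1$ of \eqref{eq:answers} differ by $(\sigma-\mathrm{id})(W_{k,1})$. This reveals $W_{k,1}$, hence $Z$, hence all of $W_k$. So recovery and \eqref{eq:leakZ} still hold.

Fix $\bF$ and $k'\ne k$. The terms of $Z=\sum_{j\ne k}W_{j,U_j}$ are independent. The $j$-th term vanishes if $C=0$ and $U_j=0$, and is otherwise uniform on $G$. Thus $Z$ is independent of $W_{k'}$ unless the $k'$-th term is the only one present, in which case $Z$ reveals $m$ symbols of $W_{k'}$. As $K\ge3$, this happens exactly when $C=0$, $U_{k'}\ne0$, and $U_j=0$ for all $j\notin\{k,k'\}$. The individual leakage is therefore
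\[
(1-p)(N-1)N^{1-K}m=wL.
\]
The answer to the query $(v,c)=(0,0)$ is zero and is not sent. Hence
\[
D=m\big(N-(1-p)N^{1-K}\big)=\frac{N-w}{N-1}\,L.
\]

\begin{remark}
The same proof often works with $m=1$, that is, with $L=N-1$. For odd $|\cX|$, take $\sigma(a)=2a$. For $N\ge3$, take $W_{j,0}=W_{j,1}+W_{j,2}$ when $C=1$; then $Z$ is the sum of the entries $i=1,2$ of \eqref{eq:answers} minus the entry $i=0$.
\end{remark}

\subsection{Converse}
By \eqref{eq:leak} with $j=2$,
\[
w\ge x_2-x_1\ge(N-1)\,x_1,
\]
so \eqref{eq:D} gives $D/L\ge(N-w)/(N-1)$. The bound $D/L\ge d^0$ came from \eqref{eq:b2}, which uses no leakage constraint. This proves Theorem~\ref{thm:ind}.

\section{Conclusion}\label{sec:concl}
The download, the key, and both kinds of leakage are controlled by one sequence with $x_j\ge Nx_{j-1}$. The download is bounded through $x_1$, the key through $x_K$, the individual leakage through $x_2-x_1$, and the total leakage through $x_K-x_1$. The TSC code meets these bounds when a mode bit switches on a key, for total leakage, or a nonzero dummy block, for individual leakage.

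\appendices
\section{Proof of Theorem~\ref{thm:size}}\label{app:size}
Every lower bound on $D/L$ above came from \eqref{eq:D} and an upper bound on $x_1$. An optimal code therefore has equality in \eqref{eq:D}, that is, $D=L+h_1$. Request $W_1$. For each $n$ and each value $f$ of $\bF$ of positive probability,
\[
\lambda\sum_{i=1}^N\ell_i\ge H(A_{1:N}^{[1]}\mid\bF=f)\ge L+H(A_n^{[1]}\mid W_1,\bF=f).
\]
Averaging over $n$ and $f$ gives $D\ge L+h_1$, so equality holds for all $n$ and $f$. In particular, for each $f$ the last entropy is the same for all $n$. It is positive for some $f$, because $Nh_1\ge L$ by \eqref{eq:rec}. For this $f$, every $\ell_n$ is at least $1$, and
\[
L=\lambda\sum_{i=1}^N\ell_i-H(A_1^{[1]}\mid W_1,\bF=f)\ge\lambda\sum_{i=2}^N\ell_i\ge(N-1)\lambda.
\]

\section{Exact Attainment at the Minimum Key Size}\label{app:attain}
Let $s\le s_t$ and $\rho=\rs$, and suppose that a code attains $d_{\min}$. Then \eqref{eq:D} and \eqref{eq:b1} are equalities. Hence $D=Nh_0$ and $x_j=Nx_{j-1}$ for all $j\in[1:K]$. Moreover $x_K=s/(1-N^{1-K})$, which with \eqref{eq:ends} gives $h_K=H(S)=\rs L$.

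Put $g_j(n,q)=H(\varphi_n(q,W_{1:K},S)\mid W_{1:j})$. The bounds \eqref{eq:ends} and \eqref{eq:rec} are averages of inequalities valid for each $n$ and each value of $\bF$, so those inequalities are equalities too. Thus $g_0(n,q)=\lambda\ell_n(q)$ and $g_K(n,q)=H(S)$ for every query $q$ of positive probability. Also
\[
g_j(n,q_n)=\sum_{i=1}^N g_{j-1}(i,q_i)-L
\]
for every $n$, whenever $(q_1,\dots,q_N)$ has positive probability under request $j$. By privacy, every query of positive probability belongs to such a tuple for every $j$. Induction on $j$ gives $g_j(n,q)\in\bZ+\lambda\bZ$, and so $\rs L\in\bZ+\lambda\bZ$. Since $L$ and $|\cY|$ are integers, only countably many $s$ qualify. If $\cY=\cX$, then $s$ must be rational.

\end{document}
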